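\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,enumerate,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sR}{{}^*\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\uprod}{{\textstyle\prod_\omega}}
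\newcommand{\ulim}{\lim\nolimits_\omega}

\title[Limits of spaces with discrete cocompact actions]{Simple connectedness of limits of spaces with discrete cocompact group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X_i,p_i,G_i)\xrightarrow{eGH}(X,p,G)$ be a convergent sequence of proper geodesic spaces with discrete groups of isometries such that $\diam(X_i/G_i)\le D$. Suppose that $X$ is semi-locally simply connected and that $G$ is a Lie group.

We prove Zamora's conjecture that $X$ is simply connected whenever the spaces $X_i$ are. In particular, every limit of universal covers of closed $n$-manifolds with $\mathrm{Ric}\ge-(n-1)$ and diameter at most $D$ is simply connected. With no assumption on $\pi_1(X_i)$, we show that the universal cover of $X$ is a limit of normal covers of the $X_i$, and that each finitely generated subgroup of $\pi_1(X)$ embeds in a quotient of $\pi_1(X_i)$ for large $i$.

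We also prove a second conjecture of Zamora, on almost homogeneous spaces, and show by an example that the hypothesis on $G$ cannot be dropped.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(M_i,p_i)$ be complete Riemannian $n$-manifolds with $\mathrm{Ric}\ge-(n-1)$ which converge to $(Y,p)$ in the pointed Gromov--Hausdorff sense. Then $\Iso(Y)$ is a Lie group \cite{CN} and $Y$ is semi-locally simply connected \cite{WangRic}. We are interested in how $\pi_1(Y)$ is controlled by the groups $\pi_1(M_i)$.

If the diameters are bounded, then $\pi_1(Y)$ is a quotient of $\pi_1(M_i)$ for large $i$ \cite{SW,WangRic}. A noncompact limit can acquire new loops, even when the manifolds are homogeneous: Berger spheres with Hopf fibers of fixed length and growing base converge to $S^1\times\R^2$. Zamora found that this does not happen for \emph{almost homogeneous} sequences $X_i$, that is, sequences which admit discrete groups $G_i\subset\Iso(X_i)$ with $\diam(X_i/G_i)\to0$. Here and below, all spaces and their limits are proper geodesic metric spaces.

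\begin{theorem}[\cite{Zam}]\label{thm:zamora}
A pointed limit $X$ of an almost homogeneous sequence $X_i$ is a nilpotent locally compact group with an invariant metric. If $X$ is semi-locally simply connected, then $\pi_1(X)$ is a subgroup of a quotient of $\pi_1(X_i)$ for large $i$.
\end{theorem}

He proposed two extensions \cite[Section 1.3]{Zam}.

\begin{conjecture}\label{conj:one}
Let $X_i$ be simply connected, and let $G_i\subset\Iso(X_i)$ be discrete with $\diam(X_i/G_i)\le D$. If $(X_i,p_i)$ converges to a semi-locally simply connected space $(X,p)$ whose isometry group is a Lie group, then $X$ is simply connected.
\end{conjecture}

\begin{conjecture}\label{conj:two}
Every pointed limit of an almost homogeneous sequence of simply connected spaces is simply connected.
\end{conjecture}

For manifolds with $\mathrm{Ric}\ge0$, Conjecture~\ref{conj:one} is due to Pan and Rong \cite{PR}. The strongest general result that we know of is the following theorem of Wang.

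\begin{theorem}[\cite{Wang}]\label{thm:wang}
Let $X_i$ and $G_i$ be as in Conjecture~\ref{conj:one}, with equivariant limit $(X,p,G)$. If $X$ is semi-locally simply connected and $G$ is a Lie group, then the identity component $G_0$ is nilpotent, the quotient of $X$ by the maximal torus $T^k\subset G_0$ is simply connected, and $\pi_1(X)$ is generated by conjugates of loops in $T^k$-orbits.
\end{theorem}

This leaves open whether a loop in a torus orbit can be essential, as it is in the limit of the Berger spheres. We show that it cannot. Our result applies to spaces $X_i$ with arbitrary fundamental groups.

\begin{mainthm}
Let $G_i\subset\Iso(X_i)$ be discrete subgroups with $\diam(X_i/G_i)\le D$, and suppose that
\[
(X_i,p_i,G_i)\xrightarrow{eGH}(X,p,G),
\]
where $X$ is semi-locally simply connected and $G$ is a Lie group. Then there are connected normal covers $\widehat X_i\to X_i$, with deck groups $\Pi_i$, such that:
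\begin{enumerate}
\item $(\widehat X_i,\hat p_i)$ converges to the universal cover of $X$;
\item every finitely generated subgroup of $\pi_1(X,p)$ embeds in $\Pi_i$ for all sufficiently large $i$.
\end{enumerate}
In particular, if the spaces $X_i$ are simply connected, then so is $X$. Thus Conjecture~\ref{conj:one} holds.
\end{mainthm}

The assumptions on $X$ and $G$ are automatic for Ricci limit spaces, and also for $\mathrm{RCD}(K,N)$ spaces with $N<\infty$ \cite{GS,Sosa,WangRCD}. Since equivariant limits exist along subsequences \cite{FY}, we obtain the following.

\begin{corollary}\label{cor:ricci}
Let $M_i$ be complete simply connected $n$-manifolds with $\mathrm{Ric}\ge-(n-1)$, or simply connected $\mathrm{RCD}(K,N)$ spaces. If there are discrete groups $G_i\subset\Iso(M_i)$ with $\diam(M_i/G_i)\le D$, then every pointed limit of the $M_i$ is simply connected.
\end{corollary}

We deduce the Main Theorem from a statement which assumes nothing about the local topology of $X$. Let $X^\delta$ be the $\delta$-cover of Sormani and Wei, and let $\pi_1^\delta(X)$ be its deck group; see Section~\ref{sec:delta}. A locally compact group $G$ is \emph{pro-Lie} if every neighborhood of the identity contains a compact normal subgroup $K$ such that $G/K$ is a Lie group.

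\begin{theorem}\label{thm:delta}
Suppose that $(X_i,p_i,G_i)\xrightarrow{eGH}(X,p,G)$, where $G_i$ is discrete, $\diam(X_i/G_i)\le D$, and $G$ is pro-Lie. For every $\delta>0$ there are connected normal covers $\widehat X_i\to X_i$ which converge to $X^\delta$, and such that every finitely generated subgroup of $\pi_1^\delta(X)$ embeds in their deck groups for large $i$.
\end{theorem}

This also settles the second conjecture.

\begin{corollary}\label{cor:homog}
Every pointed limit of an almost homogeneous sequence of simply connected spaces is a simply connected nilpotent Lie group. Thus Conjecture~\ref{conj:two} holds.
\end{corollary}

It is natural to ask whether any assumption on $G$ is needed. The next theorem shows that one is, even for complexes of bounded geometry.

\begin{theorem}\label{thm:example}
There are simply connected $2$-dimensional simplicial complexes $X_i$, with all vertices of degree $24$, and discrete vertex-transitive groups $G_i$ of automorphisms of $X_i$, such that $(X_i,p_i)$ converges to a locally finite simplicial complex which is not simply connected.
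\end{theorem}

The other hypotheses of the Main Theorem were already known to be necessary. The Berger spheres show this for discreteness, and long capped cylinders show it for the diameter bound. For semi-local simple connectedness, one approximates the double cone over the Hawaiian earring \cite{Pet}. An example in \cite[Section 1.1]{Zam} shows that in (2) one cannot ask for $\pi_1(X)$ to be a quotient of $\pi_1(X_i)$. Nor can finite generation be omitted.

\begin{example}
Abels \cite{Abels} constructed a finitely presented group with center $C\cong\Z[1/2]$. Let $M$ be a closed Riemannian manifold with this fundamental group, and let $C_i=2^{-i}\Z\subset C$. The normal covers $\widetilde M/C_i$ of $M$ converge to $\widetilde M/C$. Their fundamental groups are cyclic, so $C$ does not embed in a quotient of any of them.
\end{example}

We now describe the proof and the contents of the later sections. A cover of $X$ can be copied onto large balls of $X_i$, and the problem is to glue the $G_i$-translates of these copies. This imposes infinitely many conditions. Each of them holds for large $i$, but they need not all hold for any one $i$, and for the Berger spheres they do not. For discrete groups we express the conditions as polynomial equations in finitely many real parameters. By Hilbert's basis theorem, finitely many of them then imply the rest.

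Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:linear} produces the parameters. It maps the part of $G_i$ which lies near $G_0$ locally into a simply connected nilpotent Lie group of fixed dimension, on which conjugation acts linearly. The first step is an application of the theorem of Breuillard, Green and Tao \cite{BGT}, as in \cite[Section 5]{Wang}. Nilpotent Lie groups of this kind were obtained from nilprogressions by Zamora \cite{Zam}; see also \cite{WangFib}. We need them to be compatible with conjugation by elements far from $G_0$, and we give a direct construction by averaging. Section~\ref{sec:global} contains the main new step, the gluing argument. Section~\ref{sec:covers} proves Theorem~\ref{thm:delta}, the Main Theorem and Corollary~\ref{cor:homog}. Section~\ref{sec:example}, which can be read independently, proves Theorem~\ref{thm:example}.

\section{Preliminaries}\label{sec:prelim}

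\subsection{Equivariant convergence}

For a closed subgroup $G\subset\Iso(X)$, the set $G(p,r)=\{g\in G\mid d(gp,p)\le r\}$ is compact. It is finite if $G$ is discrete. The convergence $(X_i,p_i,G_i)\xrightarrow{eGH}(X,p,G)$ of \cite{FY} provides numbers $\epsilon_i\to0$, $\epsilon_i$-Gromov--Hausdorff approximations $f_i\colon\bar B_{1/\epsilon_i}(p_i)\to X$ with $f_i(p_i)=p$, and maps $\phi_i\colon G_i(p_i,1/\epsilon_i)\to G$ such that
\[
d\big(\phi_i(g)f_i(x),f_i(gx)\big)\le\epsilon_i
\]
whenever the left side is defined. Every element of $G$ is the limit of some sequence $\phi_i(g_i)$. If $\diam(X_i/G_i)\le D$ for all $i$, then $\diam(X/G)\le D$. All Lie groups below are second countable.

\subsection{\texorpdfstring{$\delta$}{delta}-covers}\label{sec:delta}

Let $\pi_1^\delta(X)$ be the quotient of $\pi_1(X,p)$ by the subgroup generated by all loops $\alpha\cdot\beta\cdot\alpha^{-1}$ in which $\beta$ lies in an open ball of radius $\delta$. This subgroup corresponds to a normal cover $(X^\delta,\tilde p)$, over which all such balls are evenly covered \cite{SW}. With the lifted length metric, $X^\delta$ is proper and geodesic. The deck group $\Pi=\pi_1^\delta(X)$ is countable. A loop of length less than $2\delta$ lies in an open $\delta$-ball, so
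\begin{equation}\label{eq:gap}
\text{distinct points in a fiber of $X^\delta\to X$ are at least $2\delta$ apart.}
\end{equation}

Every isometry of $X$ lifts to $X^\delta$. The lifts of the elements of a closed group $G\subset\Iso(X)$ form a closed group $\widetilde G\subset\Iso(X^\delta)$. The projection $\widetilde G\to G$ is a covering homomorphism with kernel $\Pi$.

\begin{lemma}\label{lem:lift}
Suppose that $G$ is pro-Lie and $\diam(X/G)\le D$. Then there are compact normal subgroups $K\trianglelefteq G$ and $\widetilde K\trianglelefteq\widetilde G$ such that:
\begin{enumerate}
\item $\widetilde K$ projects isomorphically onto $K$;
\item $\bar G=G/K$ and $E=\widetilde G/\widetilde K$ are Lie groups, and $E\to\bar G$ is a covering homomorphism with kernel $\Pi$;
\item $E/E_0$ is finitely presented.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $K$ with Lie quotient so that its elements move each point of $\bar B_D(p)$ by less than $\delta/2$. By normality, they move each point of $X$ by less than $\delta/2$. By \eqref{eq:gap}, the displacement function of a lift of $k\in K$ takes no value in $[\delta/2,3\delta/2]$. Since $X^\delta$ is connected, exactly one lift of $k$ moves every point by less than $\delta/2$, and the other lifts move every point by more than $3\delta/2$. The lifts of the first kind therefore form a compact normal subgroup $\widetilde K$. This gives (1) and (2).

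For (3) we use two facts from \cite[Sections 4.C and 8.A]{CH}. A locally compact group with a continuous, proper, cocompact isometric action on a coarsely simply connected proper geodesic space is compactly presented. The quotient of a compactly presented group by a closed, compactly generated normal subgroup is compactly presented. Now $\pi_1(X^\delta)$ is generated by conjugates of loops of diameter at most $2\delta$, so $X^\delta$ is coarsely simply connected and $\widetilde G$ is compactly presented. The preimage of $E_0$ in $\widetilde G$ is compactly generated. Hence the discrete group $E/E_0$ is finitely presented.
\end{proof}

\subsection{Ultraproducts and models}\label{sec:ultra}

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. The phrase \emph{almost all $i$} refers to $\omega$. An ultraproduct $\uprod S_i$ of sets, or of maps, is called \emph{internal}, and an ultraproduct of finite sets is called \emph{hyperfinite}. We write $\sR=\uprod\R$. A bounded vector $v=(v_i)\in\sR^d$ has a limit $\ulim v\in\R^d$. Cardinalities, maxima and averages over hyperfinite sets are computed for each $i$ and take values in $\sR$. We use \L o\'s's theorem without comment; see \cite[Appendix A]{BGT}.

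Suppose that a set is given as an increasing union of hyperfinite sets $S_1\subset S_2\subset\cdots$, with internal inclusions. Its \emph{internal subsets} are the internal subsets of the $S_k$. A subset is \emph{locally internal} if it meets each internal subset in an internal set. A map is \emph{locally internal} if its restriction to each internal subset is an internal map into an internal set. The next definition is a variant of the models of \cite{Hru,BGT}.

\begin{definition}
A \emph{locally hyperfinite group} is a group $\cH$, given as such a union, whose multiplication and inversion are locally internal. A \emph{model} of $\cH$ is a homomorphism $\sigma$ from $\cH$ onto a locally compact group $H$ such that a subset of $\cH$ lies in an internal subset if and only if its image is relatively compact.
\end{definition}

A model restricts to any locally internal subgroup which maps onto $H$. It also descends to the quotient by an internal normal subgroup contained in $\ker\sigma$. If $S\subset\cH$ contains the preimage of a neighborhood of $e\in H$, then finitely many left translates of $S$ cover any given internal subset. If moreover $H$ is connected, then $S$ generates $\cH$.

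Now suppose that $(X_i,p_i,G_i)\xrightarrow{eGH}(X,p,G)$ with $G_i$ discrete. We identify $X$ with the ultralimit of $(X_i,p_i)$ by means of the $f_i$. The group
\[
\cG=\bigcup_{r\in\mathbb N}\uprod G_i(p_i,r)
\]
is locally hyperfinite. It has the model $\sigma(g)=\ulim\phi_i(g_i)\in G$, which satisfies $\sigma(g)(\ulim x_i)=\ulim g_ix_i$. Let $K\trianglelefteq G$ be a compact subgroup such that $\bar G=G/K$ is a Lie group. Denote by $\bar\phi_i$ and $\bar\sigma$ the induced maps to $\bar G$.

Let $\pi\colon E\to\bar G$ be a homomorphism of Lie groups which is a local diffeomorphism, and put
\[
\cG_E=\{(g,u)\in\cG\times E\mid\bar\sigma(g)=\pi(u)\},\qquad\sigma_E(g,u)=u.
\]
We regard $\ker\pi$ as the subgroup $\{e\}\times\ker\pi$ of $\cG_E$. For compact $C\subset E$, the set
\[
Z_i(C)=\{(g,u)\in G_i(p_i,1/\epsilon_i)\times C\mid\bar\phi_i(g)=\pi(u)\}
\]
is finite. Since $\pi$ is a local diffeomorphism, the rule $(g_i,u_i)\mapsto((g_i),\ulim u_i)$ is a bijection from $\bigcup_C\uprod Z_i(C)$ onto $\cG_E$. We use it to define the internal subsets of $\cG_E$. The projection $\cG_E\to\cG$ is then locally internal.

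\begin{lemma}\label{lem:internal}
Let $S=\uprod S_i$, let $a\colon S\to\cG$ be an internal map into an internal subset, and let $b(x)=\ulim b_i(x_i)$, where the maps $b_i\colon S_i\to E$ take values in a fixed compact set. If $\bar\sigma\circ a=\pi\circ b$, then $(a,b)\colon S\to\cG_E$ is internal. Consequently, $\cG_E$ is a locally hyperfinite group with model $\sigma_E$.
\end{lemma}

\begin{proof}
Let $V$ be a compact neighborhood of $e\in E$ on which $\pi$ is injective. For almost all $i$ and every $x\in S_i$, exactly one point of $b_i(x)V$ lies over $\bar\phi_i(a_i(x))$. Pairing this point with $a_i(x)$ gives maps $S_i\to Z_i(C)$, for a fixed $C$, which represent $(a,b)$. This applies to the multiplication and the inversion of $\cG_E$. The defining property of a model is immediate from the definition of $Z_i(C)$.
\end{proof}

\subsection{Nilpotent groups and approximate groups}\label{sec:malcev}

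A nilpotent Lie algebra over a field of characteristic zero is a group under the Baker--Campbell--Hausdorff product $*$, and $x^m=mx$ in this group. We identify a simply connected nilpotent Lie group with its Lie algebra in this way. Its continuous automorphisms are then linear, its center is a linear subspace on which $*$ is addition, and it has no nontrivial relatively compact subgroup.

We use the Malcev correspondence \cite[Chapters 9 and 10]{Khu}. Every torsion-free nilpotent group $\cH$ of step at most $s$ is a subgroup of $(\fh,*)$, where $\fh$ is a rational Lie algebra of step at most $s$ in which every element has a positive integer multiple in $\cH$. If $\mathfrak n$ is a nilpotent rational Lie algebra, every homomorphism $\cH\to(\mathfrak n,*)$ extends uniquely to a homomorphism of Lie algebras $\fh\to\mathfrak n$.

Applying this to the free nilpotent group of rank two and step $s$, we find an integer $M\ge1$ and group words $w_1,w_2,w_3$ such that, for all $x,y\in\cH$,
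\begin{equation}\label{eq:words}
\begin{gathered}
M(x+y)=w_1(x,y),\qquad M[x,y]_{\fh}=w_2(x,y),\\
M(x+y-x*y)=w_3(x,y).
\end{gathered}
\end{equation}
The word $w_3$ vanishes in the abelianization, so it is a product of commutators.

A \emph{$k$-approximate group} is a finite symmetric subset $A$ of a group, containing $e$, such that $k$ left translates of $A$ cover $A^2$.

\begin{theorem}[{\cite[Theorem 1.6]{BGT}}]\label{thm:BGT}
For every $k$ there is an integer $m$ with the following property. If $A$ is a $k$-approximate group, then the ambient group has subgroups $N\trianglelefteq B$ such that $N\subset A^4$, the quotient $B/N$ is nilpotent of step at most $m$, and $m$ left cosets of $B$ cover $A$.
\end{theorem}

\section{Discrete groups near the identity component}\label{sec:linear}

In this section and the next, $\cG$ and $\bar G$ are as in Section~\ref{sec:ultra}. Let $L\to\bar G_0$ be the universal covering, let $\Lambda$ be its kernel, and put $\cL=\cG_L$. The group $\Lambda$ is finitely generated and central in $\cL$. The conjugation action of $\bar G$ on $\bar G_0$ lifts to $L$, so $\cG$ acts on $\cL$ by the automorphisms
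\[
g\cdot(h,l)=(ghg^{-1},\bar\sigma(g)\cdot l).
\]
They are locally internal by Lemma~\ref{lem:internal}. Conjugation by $(h,l)\in\cL$ coincides with the action of $h$.

\begin{theorem}\label{thm:linear}
The group $L$ is nilpotent; identify it with its Lie algebra $\R^d$. There exist
\begin{itemize}
\item a $\cG$-invariant, locally internal subgroup $\cL'\subset\cL$ of finite index which contains $\Lambda$;
\item an integer $s$ and Lie brackets $\mu_i$ on $\R^d$, nilpotent of step at most $s$, with associated groups $L_i$;
\item a locally internal homomorphism $\theta\colon\cL'\to\uprod L_i$, and a homomorphism $\rho\colon\cG\to\uprod\Aut(\R^d,\mu_i)$,
\end{itemize}
such that the image of $\theta$ spans $\sR^d$ over $\sR$, and
\[
\ulim\theta(x)=\sigma_L(x),\qquad\theta(g\cdot x)=\rho(g)\theta(x)\qquad(x\in\cL',\ g\in\cG).
\]
\end{theorem}

We first pass to a torsion-free nilpotent group. The subgroup $N$ below plays the role of the largest small subgroup in \cite{BGT,NSZ,Zam}.

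\begin{lemma}\label{lem:nilpotent}
The group $L$ is nilpotent. There are $\cG$-invariant subgroups $N\subset\cL'\subset\cL$ such that $N$ is internal and lies in $\ker\sigma_L$, the subgroup $\cL'$ is locally internal, has finite index and contains $\Lambda$, and $\cL'/N$ is torsion-free and nilpotent.
\end{lemma}

\begin{proof}
Choose a compact symmetric neighborhood $U$ of $e$ in $\bar G_0$ such that $U^4$ contains no nontrivial subgroup. Let $A_i$ be the set of $g\in G_i(p_i,1/\epsilon_i)$ with $\bar\phi_i(g),\bar\phi_i(g^{-1})\in U$. Then $A=\uprod A_i$ is a symmetric internal subset of $\cG$, and
\[
\bar\sigma^{-1}(\operatorname{int}U)\subset A\subset\bar\sigma^{-1}(U).
\]
Finitely many left translates of $A$ cover $A^2$. Hence, for some $k$, almost all $A_i$ are $k$-approximate groups. Theorem~\ref{thm:BGT} gives internal subgroups $N_1\trianglelefteq B$ of $\uprod G_i$ such that $N_1\subset A^4$, the group $B/N_1$ is nilpotent, and $m$ left cosets of $B$ cover $A$.

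The subgroup $\bar\sigma(N_1)\subset U^4$ is trivial. We may thus identify $N_1$ with $N_1\times\{e\}\subset\cL$, which is internal by Lemma~\ref{lem:internal}. The subgroup $\cL_1=\{(g,l)\in\cL\mid g\in B\}$ is locally internal. The quotient $\cL_1/N_1$ is a central extension of a subgroup of $B/N_1$, so it is nilpotent.

If $x\in\cL$ and $\sigma_L(x)$ is close enough to $e$, then the first coordinates of $e,x,\dots,x^m$ lie in $A$. Two of them lie in the same left coset of $B$, so $x^{m!}\in\cL_1$. Thus $\sigma_L(\cL_1)$ contains a neighborhood of $e$, and equals $L$. It follows that $L$ is nilpotent. Moreover, $\cL=(\ker\sigma_L)\cL_1$ and $\ker\sigma_L\subset A\times\{e\}$, so $\cL_1$ has index at most $m$. Let $\cL_2$ and $N_2$ be the intersections of the finitely many conjugates of $\cL_1$ and of $N_1$ in $\cL$. Then $\cL_2$ is locally internal and has finite index, $N_2$ is internal, and $\cL_2/N_2$ is nilpotent.

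Every internal subgroup of $\cL$ has relatively compact image in $L$, and therefore lies in $\ker\sigma_L$. Fix a symmetric internal set $S\subset\cL$ which contains the preimage of a neighborhood of $e\in L$. Since $S$ generates $\cL$, the internal normal subgroups of $\cL$ are exactly the internal subgroups which lie in $S$ and are normalized by $S$. They form a hyperfinite family, so one of them, say $N$, has the largest cardinality. The family is closed under products, so $N$ contains all of its members. In particular, $N$ is $\cG$-invariant and contains $N_2$.

The group $\cL/N$ is virtually nilpotent. By Fitting's theorem it has a largest nilpotent normal subgroup $\cL'/N$. Then $\cL'$ is $\cG$-invariant and contains $\Lambda$ and $\cL_2$. It is a finite union of cosets of $\cL_2$, so it is locally internal.

Suppose that $\cL'/N$ has torsion. Its torsion subgroup is normal, so it contains a central element $z\ne e$ of $\cL'/N$. The conjugates of $z$ in $\cL/N$ are finite in number and commute, so they generate a finite normal subgroup. Its preimage is an internal normal subgroup of $\cL$ larger than $N$, which is impossible.
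\end{proof}

Put $\cH=\cL'/N$, and let $s\ge1$ bound its step. The divisible group $L$ has no proper subgroup of finite index, so $\sigma_L$ induces a model $\cH\to L$. Let $\fh\supset\cH$ be the Lie algebra of Section~\ref{sec:malcev}, and extend the model to a homomorphism of Lie algebras $\sigma_L\colon\fh\to\R^d$.

The algebra $\fh$ is the union of the sets $\frac1kS$, where $k\ge1$ is an integer and $S\subset\cH$ is internal. We regard $\frac1kS$ as a hyperfinite set by identifying it with $S$. These identifications are compatible, because the power maps of $\cH$ are injective and locally internal. By \eqref{eq:words}, the sum and the bracket of $\fh$ are locally internal.

Choose $\xi_1,\dots,\xi_d\in\cH$ which $\sigma_L$ maps to the standard basis of $\R^d$. The next proof combines Ruzsa's covering argument with averaging of a cocycle, a device familiar from \cite{Kaz}.

\begin{lemma}\label{lem:average}
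There is a locally internal additive map $\theta=(\theta_1,\dots,\theta_d)\colon\fh\to\sR^d$ which sends $\xi_1,\dots,\xi_d$ to the standard basis and satisfies $\ulim\theta=\sigma_L$. Moreover, every locally internal additive map $f\colon\fh\to\sR^d$ is given by
\begin{equation}\label{eq:universal}
f(x)=\sum_{k=1}^d\theta_k(x)f(\xi_k).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cA\subset\fh$ be the additive group generated by $\cH$. Let $\Delta\subset\cA$ be the additive group generated by the $\xi_k$. It is mapped isomorphically onto $\Z^d$ by $\sigma_L$, so it meets every internal subset of $\fh$ in a finite set.

\emph{Step 1: $M^{2s}\cA\subset\cH$.} Let $\cH=\cH_1\supset\cH_2\supset\cdots$ be the lower central series, and let $\cA_k$ be the additive group generated by $\cH_k$. For $x,y\in\cH_k$, the last identity in \eqref{eq:words} gives $x+y\in x*y+M^{-1}\cH_{k+1}$. By induction on the number of summands, $\cA_k\subset\cH_k+M^{-1}\cA_{k+1}$. Hence
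\[
\cA\subset\cH+M^{-1}\cH+\dots+M^{1-s}\cH.
\]
The claim follows because $\cH\subset\cH+\cH\subset M^{-1}\cH$.

\emph{Step 2: $\cA/\Delta$ has an internal set of representatives $T\subset\cA$.} Let $Y=\{x\in\cA\mid\sigma_L(x)\in[0,1]^d\}$, so that $\cA=Y+\Delta$. By Step 1, $Y$ lies in an internal set $C\subset\fh$. Let $S\subset\cH$ be an internal set which contains the preimage of a neighborhood of the identity of $L$. Finitely many group translates of $S$ cover any internal subset of $\cH$. Therefore every internal subset of $\fh$, and in particular $C+S$, has cardinality at most a finite multiple of $|S|$.

It follows that there is a finite maximal family $y_1,\dots,y_t\in Y$ for which the sets $y_k+S$ are disjoint. Then $Y$ lies in the internal set $C'=\bigcup_k(y_k+S-S)$, and $C'\subset\cA$. Congruence modulo $\Delta$ is an internal equivalence relation on $C'$, since $\Delta\cap(C'-C')$ is finite. Let $T$ be an internal transversal for it.

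\emph{Step 3: averaging.} For $x\in\cA$ and $y\in T$, write
\[
x+y=\tau_x(y)+\kappa(x,y),\qquad\tau_x(y)\in T,\quad\kappa(x,y)\in\Delta.
\]
When $x$ ranges over an internal set contained in $\cA$, the function $\kappa$ takes finitely many values, and its level sets are internal. Each $\tau_x$ is an internal permutation of $T$, and
\[
\kappa(x+x',y)=\kappa(x',y)+\kappa(x,\tau_{x'}(y)).
\]
Hence
\[
\theta(x)=\frac1{|T|}\sum_{y\in T}\sigma_L(\kappa(x,y))\in\sR^d
\]
is additive on $\cA$ and agrees with $\sigma_L$ on $\Delta$. Extend it $\mathbb Q$-linearly to $\fh$. It is internal and bounded on every internal subset of $\cH$, and therefore on every internal subset of $\fh$. The additive map $\ulim\theta-\sigma_L$ vanishes on $\Delta$ and is bounded on $T$. It maps $\cA$ to a bounded subgroup of $\R^d$, so it is zero.

Finally, let $f'$ be the difference of the two sides of \eqref{eq:universal}. It is additive and locally internal, and it vanishes on $\Delta$. So the group $f'(\cA)=f'(T)$ is hyperfinite and has an element $v$ of largest norm. This group also contains $2v$, so $v=0$. Thus $f'=0$.
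\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\mu=(\mu_i)$ be the $\sR$-bilinear map on $\sR^d$ determined by $\mu(\theta\xi_k,\theta\xi_l)=\theta[\xi_k,\xi_l]_\fh$. Applying \eqref{eq:universal} in each variable, we get
\[
\theta[x,y]_\fh=\mu(\theta x,\theta y)\qquad(x,y\in\fh).
\]
The image of $\theta$ contains a basis, so $\mu$ inherits the multilinear identities of $\fh$. Thus $\mu_i$ is a Lie bracket of step at most $s$ for almost all $i$; for the other $i$ we replace it by zero. Since $\theta$ is a homomorphism of rational Lie algebras, it restricts to a group homomorphism $\cH\to\uprod L_i$. We pull this back to $\cL'$.

Each $g\in\cG$ induces a locally internal automorphism of $\cH$, and hence of $\fh$. By \eqref{eq:universal}, there is a unique $\sR$-linear map $\rho(g)$ with $\theta(g\cdot x)=\rho(g)\theta(x)$. Because the image of $\theta$ spans, $\rho(g)$ preserves $\mu$ and $\rho$ is a homomorphism.
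\end{proof}

\section{From local covering groups to global groups}\label{sec:global}

For a covering $E\to\bar G$, the group $\cG_E$ describes extensions of larger and larger bounded parts of the groups $G_i$. We now map these partial extensions to actual groups without losing the kernel of the covering.

\begin{theorem}\label{thm:global}
Let $\pi\colon E\to\bar G$ be a surjective covering homomorphism with kernel $\Pi$, and assume that $E/E_0$ is finitely presented. Then there are groups $Q_i$ and a locally internal homomorphism
\[
j\colon\cG_E\longrightarrow\uprod Q_i
\]
with the following property. For every finitely generated subgroup $P\subset\Pi$ there are injective homomorphisms $j_i\colon P\to Q_i$, defined for almost all $i$, such that $j(a)=(j_i(a))$ for all $a\in P$. In particular, $j$ is injective on $\Pi$.
\end{theorem}

The proof rests on a lifting lemma. Its argument is the one which shows that linear groups are equationally Noetherian; see \cite{BMR}.

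\begin{lemma}\label{lem:hilbert}
Let $\mu_i$ be nilpotent Lie brackets of step at most $s$ on $\R^d$, with associated groups $L_i$. Let $F$ be a finitely generated free group, let $\rho_i\colon F\to\Aut(\R^d,\mu_i)$ be homomorphisms, and put $W_i=L_i\rtimes_{\rho_i}F$. Let $J$ be a finitely generated group, and let $\Theta\colon J\to\uprod W_i$ be a homomorphism whose second component is a homomorphism $\chi\colon J\to F\subset\uprod F$.

Then, for almost all $i$, there are homomorphisms $\Theta_i\colon J\to W_i$ with second component $\chi$, such that $\Theta(y)=(\Theta_i(y))$ for all $y\in J$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_t$ generate $J$, and represent $\Theta(y_k)$ by $(v_{k,i},\chi(y_k))\in W_i$. Form a vector $\zeta_i\in\R^q$ from the structure constants of $\mu_i$, the entries of $\rho_i(f)$ and $\rho_i(f^{-1})$ for the free generators $f$ of $F$, and the coordinates of $v_{1,i},\dots,v_{t,i}$. The number $q$ does not depend on $i$.

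The operations of $W_i$ are
\[
(v,f)(v',f')=(v*\rho_i(f)v',ff'),\qquad(v,f)^{-1}=(-\rho_i(f^{-1})v,f^{-1}),
\]
where $*$ is the Baker--Campbell--Hausdorff series truncated at step $s$. Let $r$ be a word with $r(y_1,\dots,y_t)=e$ in $J$. These formulas show that the value of $r$ on the elements $(v_{k,i},\chi(y_k))$ is $(\Phi_r(\zeta_i),e)$, where $\Phi_r\colon\R^q\to\R^d$ is a polynomial map independent of $i$. Since $\Theta$ is a homomorphism, each single $\Phi_r$ vanishes at $\zeta_i$ for almost all $i$.

By Hilbert's basis theorem, the ideal generated by the components of all the $\Phi_r$ is generated by the components of finitely many of them. For almost all $i$ these vanish at $\zeta_i$, and then every $\Phi_r$ does. For such $i$, the assignment $y_k\mapsto(v_{k,i},\chi(y_k))$ defines $\Theta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Write $\cE=\cG_E$, and take $\cL'$, $L_i$, $\theta$ and $\rho$ from Theorem~\ref{thm:linear}. The group $\cE$ acts on $\cL$ through its projection to $\cG$.

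\emph{Step 1: a presentation of $\cE$.} The covering $L\to\bar G_0$ lifts to a covering homomorphism $\beta\colon L\to E_0$. Define
\[
\partial\colon\cL\to\cE,\qquad\partial(g,l)=(g,\beta(l)).
\]
This homomorphism is locally internal by Lemma~\ref{lem:internal}. Its image is $\sigma_E^{-1}(E_0)$, and
\begin{equation}\label{eq:preimage}
\partial^{-1}(\Pi)=\Lambda.
\end{equation}
For $z\in\cE$ and $x,y\in\cL$ we have
\begin{equation}\label{eq:crossed}
\partial(z\cdot x)=z\,\partial(x)z^{-1},\qquad\partial(x)\cdot y=xyx^{-1}.
\end{equation}
Indeed, in the second coordinate each identity compares two homomorphisms on the connected group $L$ which have the same differential.

Hence $\partial\cL'$ is normal in $\cE$. The quotient $\Gamma=\cE/\partial\cL'$ maps onto $E/E_0$ with finite kernel, so it is finitely presented. Choose a finitely generated free group $F$ and a homomorphism $\iota\colon F\to\cE$ which induces a surjection $F\to\Gamma$. Let $F$ act on $\cL'$ through $\iota$. By \eqref{eq:crossed},
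\[
\Psi\colon\cL'\rtimes F\to\cE,\qquad\Psi(x,f)=\partial(x)\iota(f),
\]
is a surjective homomorphism, and conjugation by an element $w$ acts on $\cL'$ as $\Psi(w)$ does. So $R=\ker\Psi$ centralizes $\cL'$.

The group $R\cap\cL'=\ker\partial$ lies in $\Lambda$, so it is finitely generated. The image of $R$ in $F$ is the kernel of $F\to\Gamma$, which is the normal closure of a finite set. Let $R_0\subset R$ consist of finitely many generators of $\ker\partial$ and one preimage of each element of that finite set. Then $R$ is generated by the $F$-conjugates of $R_0$.

\emph{Step 2: the homomorphism $j$.} Since $F$ is free, the composition of $F\to\cE\to\cG$ with $\rho$ is represented by homomorphisms $\rho_i\colon F\to\Aut(\R^d,\mu_i)$. Put $W_i=L_i\rtimes_{\rho_i}F$. Then
\[
\Theta\colon\cL'\rtimes F\to\uprod W_i,\qquad\Theta(x,f)=(\theta(x),f),
\]
is a homomorphism. Conjugation by $\Theta(w)$ acts linearly on $\uprod L_i=\sR^d$, and $\theta(\cL')$ spans this space. Therefore
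\begin{equation}\label{eq:central}
\text{if $w$ centralizes $\cL'$, then $\Theta(w)$ centralizes $\uprod L_i$.}
\end{equation}

For each $r\in R_0$ choose a representative $(r_i)$ of $\Theta(r)$. Let $R_i\subset W_i$ be generated by the $F$-conjugates of these finitely many elements $r_i$. By \eqref{eq:central}, for almost all $i$ the group $R_i$ centralizes $L_i$, and so is normal in $W_i$. Put $Q_i=W_i/R_i$. Since $\Theta(R)\subset\uprod R_i$, the map $\Theta$ descends to a homomorphism $j\colon\cE\to\uprod Q_i$.

To see that $j$ is locally internal, let $S\subset\cE$ be internal. Its image in $E$ is relatively compact, so $S$ meets only finitely many cosets of $\partial\cL'$. Every compact subset of $E_0$ lies in the image of a compact subset of $L$, and $\ker\partial\subset\cL'$. It follows that $S$ is covered by finitely many sets $\partial(S')\iota(f)$, with $f\in F$ and $S'\subset\cL'$ internal. The graph of $j$ over such a set is the image of $S'$ under the internal map
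\[
x\mapsto\big(\partial(x)\iota(f),\ (\theta(x),f)\bmod\uprod R_i\big).
\]
So $j|_S$ has an internal graph.

\emph{Step 3: injectivity.} Let $P\subset\Pi$ be finitely generated. Let $J\subset\cL'\rtimes F$ be generated by $F$, $R_0$, $\Lambda$, and one $\Psi$-preimage of each of finitely many generators of $P$. Then $J$ is finitely generated. It contains $R$, and hence $\Psi^{-1}(P)$. Lemma~\ref{lem:hilbert} gives homomorphisms $\Theta_i\colon J\to W_i$ which represent $\Theta|_J$ and preserve the $F$-component.

For almost all $i$, the map $\Theta_i$ is the identity on the generators of $F$ and sends each $r\in R_0$ to $r_i$. For these $i$,
\begin{equation}\label{eq:relations}
\Theta_i(R)=R_i.
\end{equation}
Thus $j_i(\Psi(w))=\Theta_i(w)R_i$, for $w\in\Psi^{-1}(P)$, defines homomorphisms $j_i\colon P\to Q_i$ which represent $j|_P$.

Next, $\Lambda$ is a discrete subgroup of the center of $L$. It has a $\Z$-basis $\lambda_1,\dots,\lambda_k$ which is linearly independent in $\R^d$. We have $\ulim\Theta_i(\lambda_l)=\lambda_l$, so the vectors $\Theta_i(\lambda_l)$ are linearly independent for almost all $i$. By \eqref{eq:central} they are also central in $L_i$, so their products are sums. Hence $\Theta_i$ is injective on $\Lambda$ for almost all $i$.

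Fix an index $i$ with all these properties, and suppose that $j_i(a)=e$ for some $a\in P$. By \eqref{eq:relations}, we can choose $w\in\Psi^{-1}(a)$ with $\Theta_i(w)=e$. The $F$-component of $w$ is then trivial, so $w\in\cL'$ and $\partial(w)=a\in\Pi$. By \eqref{eq:preimage}, $w\in\Lambda$. Therefore $w=e$ and $a=e$.
\end{proof}

\section{Convergence of covering spaces}\label{sec:covers}

Assume the hypotheses of Theorem~\ref{thm:delta}, and put $\Pi=\pi_1^\delta(X)$. The class $[\gamma]\in\Pi$ of a loop $\gamma$ at $p$ is the deck transformation which sends $\tilde p$ to the endpoint of the lift of $\gamma$ starting at $\tilde p$. Take $K$, $\widetilde K$ and $E$ from Lemma~\ref{lem:lift}, and then $Q_i$ and $j$ from Theorem~\ref{thm:global}. Since $\widetilde K\to K$ is an isomorphism, the map $(g,\tilde g)\mapsto(g,\tilde g\widetilde K)$ identifies $\cG_E$ with
\[
\{(g,\tilde g)\in\cG\times\widetilde G\mid\tilde g\text{ is a lift of }\sigma(g)\}.
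\]

Call a sequence of paths $\gamma_i\colon[0,1]\to X_i$ \emph{bounded} if the paths have a common Lipschitz constant and stay at bounded distance from $p_i$. Such a sequence has a limit path $\ulim\gamma_i$ in $X$.

\begin{lemma}\label{lem:holonomy}
For almost all $i$ there are homomorphisms $h_i\colon\pi_1^{\delta/8}(X_i)\to Q_i$ such that
\begin{equation}\label{eq:holonomy}
\big(h_i([\gamma_i])\big)=j\big([\ulim\gamma_i]\big)
\end{equation}
for every bounded sequence of loops $\gamma_i$ based at $p_i$.
\end{lemma}

\begin{proof}
Write each $x\in X_i$ as $x=a_xb_x$, with $a_x\in G_i$ and $b_x\in\bar B_D(p_i)$. Choose a lift $\tilde b_x\in\bar B_{D+1}(\tilde p)$ of $f_i(b_x)$. For $x=p_i$, take $a_x=e$ and $\tilde b_x=\tilde p$.

If $d(x,y)\le\delta/4$, put $g_{xy}=a_x^{-1}a_y$. Then $d(b_x,g_{xy}b_y)\le\delta/4$. For large $i$, the isometry $\phi_i(g_{xy})$ therefore has a lift $\tilde g_{xy}\in\widetilde G$ with
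\begin{equation}\label{eq:near}
d(\tilde b_x,\tilde g_{xy}\tilde b_y)\le\delta/2,
\end{equation}
and this lift is unique by \eqref{eq:gap}. All these lifts lie in $\widetilde G(\tilde p,2D+2+\delta)$. Let $C$ be the image of this compact set in $E$. Since $j$ is locally internal, it is represented on $\uprod Z_i(C)$ by maps $j_i^C\colon Z_i(C)\to Q_i$. Define
\[
c_i(x,y)=j_i^C(g_{xy},\tilde g_{xy}\widetilde K).
\]

We claim that, for almost all $i$,
\begin{equation}\label{eq:cocycle}
c_i(x,y)c_i(y,w)=c_i(x,w)\quad\text{whenever }\diam\{x,y,w\}\le\delta/4.
\end{equation}
It suffices to check this in $\uprod Q_i$ for an arbitrary sequence of such triples $(x_i,y_i,w_i)$, at any distance from $p_i$. For these sequences, write $\tilde b_x=\ulim\tilde b_{x_i}$, $\tilde g_{xy}=\ulim\tilde g_{x_iy_i}$, and
\[
z(x,y)=\big((g_{x_iy_i}),\tilde g_{xy}\big)\in\cG_E.
\]
Then $(c_i(x_i,y_i))=j(z(x,y))$. The elements $z(x,y)z(y,w)$ and $z(x,w)$ have the same first coordinate, so $\tilde g_{xy}\tilde g_{yw}$ and $\tilde g_{xw}$ lift the same isometry of $X$. By \eqref{eq:near}, they send $\tilde b_w$ to points at most $3\delta/2$ apart. By \eqref{eq:gap} these points coincide, so the two lifts are equal. Applying $j$ proves \eqref{eq:cocycle}.

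Given a loop at $p_i$, cut it at points $x_0,\dots,x_m$ into arcs of diameter at most $\delta/4$, and form the product $c_i(x_0,x_1)\cdots c_i(x_{m-1},x_m)$. By \eqref{eq:cocycle}, it does not change when the subdivision is refined. It is invariant under homotopy, as one sees by cutting a homotopy into small triangles. It is trivial for a conjugate of a loop of diameter at most $\delta/4$. This defines $h_i$.

Let $\gamma_i$ be a bounded sequence of loops at $p_i$ with limit $\gamma$, and let $\tilde\gamma$ be the lift of $\gamma$ starting at $\tilde p$. Choose $0=t_0<\dots<t_m=1$ which cut every $\gamma_i$ into arcs of length at most $\delta/4$. Let $x_k$ denote the sequence $(\gamma_i(t_k))$. Then
\[
z(x_0,x_1)\cdots z(x_{k-1},x_k)=\big((a_{\gamma_i(t_k)}),\tilde a_k\big)
\]
for some $\tilde a_k\in\widetilde G$. The point $\tilde a_k\tilde b_{x_k}$ lies over $\gamma(t_k)$, and it equals $\tilde p$ for $k=0$. By \eqref{eq:near}, consecutive points of this kind are at most $\delta/2$ apart. By \eqref{eq:gap} and induction, $\tilde a_k\tilde b_{x_k}=\tilde\gamma(t_k)$. For $k=m$, this says that the product is $(e,[\gamma])$. Applying $j$ gives \eqref{eq:holonomy}.
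\end{proof}

\begin{lemma}\label{lem:paths}
Let $\tilde x,\tilde y\in X^\delta$ lie over $\ulim x_i$ and $\ulim y_i$, where $x_i$ and $y_i$ stay at bounded distance from $p_i$. There is a bounded sequence of paths $\beta_i$ from $x_i$ to $y_i$ such that $\ulim\mathrm{length}(\beta_i)\le d(\tilde x,\tilde y)$, and such that $\ulim\beta_i$ lifts to a path from $\tilde x$ to $\tilde y$.
\end{lemma}

\begin{proof}
Cut a shortest path from $\tilde x$ to $\tilde y$ into pieces shorter than $\delta$. Project the division points to $X$, approximate them in $X_i$, and join consecutive points by shortest paths. The limit is a broken geodesic whose segments are shorter than $\delta$. By \eqref{eq:gap} and induction, its lift from $\tilde x$ passes through all the original division points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
For almost all $i$, let $\widehat X_i=X_i^{\delta/8}/\ker h_i$. This is a connected normal cover of $X_i$, and its deck group is the image of $h_i$.

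Let $P\subset\Pi$ be finitely generated, and let $j_i\colon P\to Q_i$ be the embeddings of Theorem~\ref{thm:global}. By Lemma~\ref{lem:paths}, each $a\in P$ equals $[\ulim\gamma_i]$ for a bounded sequence of loops. By \eqref{eq:holonomy}, $j_i(a)$ lies in the image of $h_i$ for almost all $i$. Applying this to finitely many generators, we see that $P$ embeds in the deck group for almost all $i$.

We next identify the ultralimit of $(\widehat X_i,\hat p_i)$. Each of its points is represented by the endpoints $\hat x_i$ of the lifts of a bounded sequence of paths $\alpha_i$ starting at $p_i$. Let $\tilde x\in X^\delta$ be the endpoint of the lift of $\ulim\alpha_i$. By Lemma~\ref{lem:paths}, every point of $X^\delta$ arises in this way. Let $\hat y_i$ and $\tilde y$ come from a second sequence $\alpha_i'$, and let $\beta_i$ be a bounded sequence of paths from $\alpha_i(1)$ to $\alpha_i'(1)$. Apply \eqref{eq:holonomy} to $\alpha_i\cdot\beta_i\cdot(\alpha_i')^{-1}$. Since $j$ is injective on $\Pi$, the following are equivalent:
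\begin{itemize}
\item $\beta_i$ lifts to a path from $\hat x_i$ to $\hat y_i$ for almost all $i$;
\item $\ulim\beta_i$ lifts to a path from $\tilde x$ to $\tilde y$.
\end{itemize}
Taking for $\beta_i$ the projection of a shortest path from $\hat x_i$ to $\hat y_i$, we get $d(\tilde x,\tilde y)\le\ulim d(\hat x_i,\hat y_i)$. Taking the paths of Lemma~\ref{lem:paths}, we get the reverse inequality. So the ultralimit is isometric to $(X^\delta,\tilde p)$. As this space is proper, $(\widehat X_i,\hat p_i)$ converges to it along $\omega$ in the pointed Gromov--Hausdorff sense.

It remains to remove the ultrafilter. Write the countable group $\Pi$ as an increasing union of finitely generated subgroups $P_k$. Let $I_k$ be the set of all $i$ for which $X_i$ has a connected normal cover that is $1/k$-close to $(X^\delta,\tilde p)$ and has a copy of $P_k$ in its deck group. We have shown that $I_k$ belongs to every nonprincipal ultrafilter. Hence its complement is finite. Choose $k(i)\to\infty$ with $i\in I_{k(i)}$ for large $i$, and take the corresponding covers.
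\end{proof}

\begin{proof}[Proof of the Main Theorem]
Since $X$ is semi-locally simply connected and $X/G$ is compact, there is $\delta>0$ such that every loop in a $\delta$-ball is contractible in $X$. Then $\pi_1^\delta(X)=\pi_1(X,p)$ and $X^\delta$ is the universal cover, so Theorem~\ref{thm:delta} gives (1) and (2). If the $X_i$ are simply connected, then the groups $\Pi_i$ are trivial. By (2), so is every cyclic subgroup of $\pi_1(X,p)$.

In the setting of Conjecture~\ref{conj:one}, a subsequence of the $G_i$ converges to a closed subgroup of $\Iso(X)$. This is a Lie group, so the conjecture follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:homog}]
We use the Gleason--Yamabe theorem: a locally compact group $H$ is pro-Lie if $H/H_0$ is compact \cite{MZ}.

Along a subsequence, $G_i$ converges to a group $G$ which is transitive on the limit $X$. The orbit maps $G\to X$ are open and $X$ is connected, so every open subgroup $O\subset G$ is transitive. The stabilizer of $p$ is compact, so $O$ has finite index. By van Dantzig's theorem we may take $O$ with $O/G_0$ compact. Hence $G/G_0$ is compact and $G$ is pro-Lie. By Theorem~\ref{thm:delta}, $\pi_1^\delta(X)$ is trivial for every $\delta$.

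By Theorem~\ref{thm:zamora}, $X$ is itself a connected nilpotent locally compact group with an invariant metric. Let $K\trianglelefteq X$ be a compact subgroup with Lie quotient, and let $L$ be the universal cover of $X/K$. By invariance, there is $\delta>0$ such that every $\delta$-ball of $X$ maps into a contractible subset of $X/K$. So $\pi_1(X)\to\pi_1(X/K)$ factors through $\pi_1^\delta(X)$ and is trivial. Therefore $X\to X/K$ lifts to a continuous homomorphism $X\to L$. It kills $K$, because $L$ has no nontrivial compact subgroup. Thus $L\to X/K$ has a continuous section, and $X/K\cong L$.

It follows that $K$ contains every compact subgroup of $X$. Since $X$ is pro-Lie, $K$ can be chosen arbitrarily small. So $K$ is trivial and $X\cong L$.
\end{proof}

\section{A limit which is not simply connected}\label{sec:example}

We now prove Theorem~\ref{thm:example}. The spaces are covers of coset complexes, as in the basic construction of \cite[Chapter II.12]{BH}. They contain a square which is contractible only because two involutions commute. We deduce this relation by writing one involution as a commutator, in the spirit of \cite{Abels}, and the commutator is visible only far from the square.

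\subsection{The complexes}

Let $U$ be the group of upper unitriangular $3\times3$ matrices over $\mathbb F_2[t,t^{-1}]$. It is generated by the involutions
\[
x_a=I+t^aE_{12},\qquad y_b=I+t^bE_{23},\qquad z_k=I+t^kE_{13}\qquad(a,b,k\in\Z).
\]
The $z_k$ are central, and $[x_a,y_b]=z_{a+b}$. For $i\ge1$ and $v=(a,b)\in\Z^2$, let
\[
U_i(v)=\big\langle x_a,\ y_b,\ z_k\ \text{with }|k-a-b|\le i\big\rangle.
\]
This group has order $2^{2i+3}$.

Let $Y$ be the triangulation of the plane with vertex set $\Z^2$ and edge vectors $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. Define a simplicial complex $Z_i$ as follows. Its vertices are the pairs $[v,u]=(v,uU_i(v))$ with $v\in\Z^2$ and $u\in U$. Its simplices are the sets $\{[v,u]\mid v\in\Delta\}$, where $\Delta$ is a simplex of $Y$ and $u\in U$. Thus $Z_i$ is a union of copies $Y_u$ of $Y$. It is connected, since the groups $U_i(v)$ generate $U$. For adjacent $v$ and $v'$, the group $U_i(v)\cap U_i(v')$ has order $2^{2i+1}$, and so has index $4$ in $U_i(v)$. Hence every vertex of $Z_i$ has degree $24$.

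An element $(a,b)\in\Z^2$ acts on $U$ by multiplying the $(1,2)$, $(2,3)$ and $(1,3)$ entries by $t^a$, $t^b$ and $t^{a+b}$, and it acts on $Y$ by translation. Together with left multiplication by $U$, this gives a vertex-transitive action of $U\rtimes\Z^2$ on $Z_i$. The stabilizer of $[v,e]$ is the finite group $U_i(v)$.

Let $X_i$ be the universal cover of $Z_i$, with the length metric in which all triangles are equilateral of side $1$. Let $G_i$ consist of all lifts of the automorphisms defined by $U\rtimes\Z^2$. This group is vertex-transitive and has finite vertex stabilizers. So it is discrete, and $\diam(X_i/G_i)\le2$.

\subsection{The square}

Let $\ell$ be the edge of $Y_e$ from $o=[(0,0),e]$ to $[(1,0),e]$. Put $s=z_{-i}$ and $s'=z_{i+1}$. Then $s$ fixes the initial point of $\ell$ and $s'$ fixes its terminal point. Since $s$ and $s'$ commute,
\begin{equation}\label{eq:square}
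\gamma_i=\ell\cdot(s'\ell)^{-1}\cdot(s's\ell)\cdot(s\ell)^{-1}
\end{equation}
is a loop of length $4$ based at $o$.

\begin{lemma}\label{lem:contractible}
The loop $\gamma_i$ lifts to a loop in $X_i$.
\end{lemma}

\begin{proof}
Fix a lift $\widetilde Y\subset X_i$ of the plane $Y_e$. Let $u$ be one of the generators $x_a$, $y_b$, $z_k$. The vertices $v$ with $u\in U_i(v)$ span a connected subcomplex of $Y$: a vertical line, a horizontal line, or a diagonal strip. Its copy in $Y_e$ is fixed pointwise by $u$. So $u$ has a lift $\tilde u$ which fixes its copy in $\widetilde Y$ pointwise.

If several generators lie in the same group $U_i(v)$, then their lifts fix a common vertex. These lifts therefore satisfy every relation which the generators satisfy. We have
\begin{gather*}
x_0,y_{i+1},s'\in U_i(0,i+1),\\
x_0,s\in U_i(0,0),\qquad y_{i+1},s\in U_i(-i-1,i+1).
\end{gather*}
Hence $\tilde s'=[\tilde x_0,\tilde y_{i+1}]$, and $\tilde s$ commutes with $\tilde x_0$ and with $\tilde y_{i+1}$. It follows that $\tilde s$ and $\tilde s'$ commute. They fix the initial and the terminal point, respectively, of the copy of $\ell$ in $\widetilde Y$. So formula \eqref{eq:square} also defines a loop in $X_i$.
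\end{proof}

\begin{lemma}\label{lem:essential}
Let $r\ge2$ be an integer, and let $B\subset Z_i$ be the subcomplex spanned by the vertices at combinatorial distance at most $r$ from $o$. If $i>2r$, then $\gamma_i$ is not contractible in $B$.
\end{lemma}

\begin{proof}
Let $U'\subset U$ be the subgroup of matrices whose $(1,2)$ and $(2,3)$ entries involve only the powers $t^k$ with $|k|\le r$. It contains $U_i(v)$ for all $v\in[-r,r]^2$. By induction on the distance from $o$, every vertex $[v,u]$ of $B$ satisfies $v\in[-r,r]^2$ and $uU_i(v)\subset U'$.

Let $\chi(u)$ and $\chi'(u)$ be the coefficients of $t^{-i}$ and $t^{i+1}$ in the $(1,3)$ entry of $u$. Since $i>2r$, both are homomorphisms $U'\to\mathbb F_2$. The function $\chi'$ vanishes on $U_i(a,b)$ if $a+b\le0$, and $\chi$ vanishes on $U_i(a,b)$ if $a+b\ge1$.

Let $C$ be the cycle of length $4$ with vertex set $\{-,+\}\times\mathbb F_2$, in which vertices of opposite signs are adjacent. The rule
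\[
[(a,b),u]\longmapsto
\begin{cases}
(-,\chi'(u))&\text{if }a+b\le0,\\
(+,\chi(u))&\text{if }a+b\ge1
\end{cases}
\]
is well defined on the vertices of $B$. For fixed $u$, it takes values in a single edge of $C$. So it defines a simplicial map $B\to C$. This map sends the successive vertices of $\gamma_i$ to $(-,0)$, $(+,0)$, $(-,1)$, $(+,1)$. The image of $\gamma_i$ therefore generates $\pi_1(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $p_i\in X_i$ lie over $o$, and let $\tilde\gamma_i$ be the lift of $\gamma_i$ starting at $p_i$. It is a loop by Lemma~\ref{lem:contractible}. The degrees are bounded, so we may pass to a subsequence along which, for every $r$, the combinatorial $r$-ball at $p_i$ and the loop $\tilde\gamma_i$ in it are eventually constant up to isomorphism. Then $(X_i,p_i)$ converges to a locally finite complex $(X,p)$, and the loops $\tilde\gamma_i$ correspond to a loop $\gamma$ in $X$.

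Suppose that $\gamma$ is contractible. Then it is contractible in the combinatorial $r$-ball at $p$ for some $r\ge2$. For large $i$, the loop $\tilde\gamma_i$ is then contractible in the $r$-ball at $p_i$. Projecting to $Z_i$ contradicts Lemma~\ref{lem:essential}.
\end{proof}

\end{document}
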